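\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{Finite colorings of bounded Borel class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bS}{{\bf\Sigma}}
\newcommand{\bP}{{\bf\Pi}}
\newcommand{\bD}{{\bf\Delta}}
\newcommand{\Dxi}{{\bf\Delta}^0_\xi}
\newcommand{\N}{{\cal N}}
\newcommand{\V}{{\cal V}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}{\mathrm{cl}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\square$\bigskip}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\maketitle

\noindent{\bf Abstract.} We determine, for each countable ordinal $\xi\geq1$, which finite coloring problems have a ${\cal G}_0$-like dichotomy for $\Dxi$-measurable colorings. A problem with finitely many obstructions among finite structures has a finite basis at level $\xi$. Every other problem is $\bS^1_2$-complete on closed structures and has no countable basis. In particular, the dichotomy for Borel two-colorings has no analogue at any level of the Borel hierarchy.

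\section{Introduction}

Kechris, Solecki and Todor\v cevi\'c found a graph ${\cal G}_0$ which maps, by a continuous homomorphism, into exactly those analytic graphs that have no Borel countable coloring [K-S-T]. Carroy, Miller, Schrittesser and Vidny\'anszky found a graph playing the same role for Borel two-colorings [C-M-S-V]. For a finite number $n\geq3$ of colors there is no such graph: Todor\v cevi\'c and Vidny\'anszky proved that Borel $n$-colorability is $\bS^1_2$-complete [T-V]. Borel homomorphisms into other finite structures are studied in [T] and [G-V].

Lecomte and Zelen\'y asked what happens when the Borel class of the coloring is prescribed. They obtained a dichotomy for $\Dxi$-measurable countable colorings when $\xi\leq3$ [L-Z1]. A weak version at higher levels, with homomorphisms that need not be continuous, is in [G-L-T-Z]. Much less is known about finite colorings. By [L-Z3], a closed graph with Borel chromatic number two may have no $\Dxi$-measurable finite coloring. The level $\xi=1$ is investigated in [L2] and [R-L-Z], mainly for compact spaces or injective homomorphisms. On the positive side, there are Hurewicz-like tests for separating two analytic sets by a set of given Borel class [Lo-SR], or by a rectangle of low class [Za].

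This leaves two questions. Is there a level-by-level dichotomy for two-colorings? More generally, which finite coloring problems have one? We answer both, at all levels.\bigskip

A {\bf structure} is a nonempty set with finitely many relations of finite positive arities. Structures that we compare have the same signature. A structure is {\bf closed} (resp., {\bf analytic}) if its domain is a zero-dimensional Polish space and its relations are closed (resp., analytic). We set $\N:=\omega^\omega$. A family $(\X_\alpha)_{\alpha\in\N}$ of structures on one zero-dimensional Polish space is a {\bf closed family} if each set $\{(\alpha,\vec x)\mid\vec x\in R^{\X_\alpha}\}$ is closed.

Let $\D$ be a finite structure. A {\bf $\D$-coloring} is a homomorphism into $\D$. It is $\Dxi$ if its fibers are $\Dxi$. A {\bf basis} for $(\D,\xi)$ is a family $\cal B$ of analytic structures such that, for every analytic structure $\X$, exactly one of the following holds:\smallskip

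- $\X$ has a $\Dxi$ $\D$-coloring,\smallskip

- there is a continuous homomorphism from a member of $\cal B$ into $\X$.\smallskip

\noindent The finite counterpart of this notion is classical. One says that $\D$ has {\bf finite duality} if there is a finite family $\cal O$ of finite structures such that a finite structure has no $\D$-coloring exactly when some member of $\cal O$ maps homomorphically into it.

\begin{main}\label{one} Let $\D$ be a finite structure, and $1\leq\xi<\omega_1$.\smallskip

(a) If $\D$ has finite duality, then $(\D,\xi)$ has a finite basis, and the set of codes of analytic structures having a $\Dxi$ $\D$-coloring is $\bP^1_1$.\smallskip

(b) Otherwise, this set is $\bS^1_2$-complete, and $(\D,\xi)$ has no countable basis. In fact, for each $\bS^1_2$ set $S\subseteq\N$ there is a closed family $(\X_\alpha)$ of structures, all having Borel $\D$-colorings, such that $\X_\alpha$ has a $\Dxi$ $\D$-coloring if and only if $\alpha\in S$.\end{main}

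So the dividing line does not depend on $\xi$. It is decidable [L-L-T], and it is equivalent to the first-order definability of $\D$-colorability among finite structures [A]. Part (a) applies, for example, to separation by a $\Dxi$ set, to separation by a product of finitely many $\Dxi$ sets, and to homomorphisms into a finite strict linear order. Part (b) applies to $n$-colorings of graphs for each $n\geq2$. For graphs we prove more.

\begin{main}\label{two} Let $1\leq\xi<\omega_1$, and $S\subseteq\N$ be $\bS^1_2$. There is a closed family $(G_\alpha)$ of graphs with Borel chromatic number two such that the $\Dxi$ chromatic number of $G_\alpha$ is $2$ if $\alpha\in S$, and $\aleph_0$ if $\alpha\notin S$.\end{main}

Thus the phenomenon discovered in [L-Z3] is as hard to detect as its definition allows, and no countable list of examples accounts for it.

Several earlier ideas enter the proofs. The use of Baire category to detect Borel classes comes from [M], [L-Z2] and [L-Z3], and Lemma \ref{cat} is close in spirit to the untagging property of [G-L-T-Z]. Continuous maps are built from Louveau's closure operations [Lo], as in [L1]. The finite combinatorics is that of [N-T1], [N-T2] and [L-L-T]. The hardness proofs rest on connectedness, whose projective complexity was studied by Debs and Saint Raymond [D-SR]. We pass from complexity to the non-existence of a basis as in [T-V].

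\section{Linked forests}

We fix $1\leq\xi<\omega_1$. This section provides the spaces carrying our examples.

\begin{defi}\label{forest} A {\bf linked forest} consists of the following data.\smallskip

- A forest whose nodes are the natural numbers. Each node is a root or a child of a smaller node. We write $s\sqsubseteq t$ if $t$ is $s$ or a descendant of $s$.\smallskip

- For each node $s$, a nonempty finite set $I(s)$, which only depends on the root below $s$. The pairs $(s,i)$ with $i\in I(s)$ are the {\bf ports} of $s$.\smallskip

- Some {\bf links} $(t,j)\to_\rho(s,i)$ between ports, where $s<t$ and $0\leq\rho<\xi$. At most one link starts from each port.\smallskip

\noindent We require that\smallskip

(1) every node has a child, and links start from at most one port of each child,\smallskip

(2) if $(t,j)\to_\rho(s,i)$, $t\sqsubseteq t'$ and $\rho'<\rho$, then $(u,i)\to_{\rho'}(t',j)$ for some child $u$ of $s$,\smallskip

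(3) every link starting from a port of a child is of the form given by (2).\end{defi}

We will define linked forests by listing their roots and the links starting from them. Each of these demands, like those in (1) and (2), refers to finitely many nodes already built, and is met by adding one new node. So a bookkeeping of length $\omega$ meets them all.\bigskip

\noindent{\bf Notation.} The {\bf predecessor} of a port $(u,i)$ is the target of the link starting from it, if there is one. If there is none, it is $(s,i)$ when $u$ is a child of $s$, and it is undefined when $u$ is a root. This defines a second forest, on the set of ports, whose strict order is denoted by $\prec$. Let $Z$ be the space of its infinite branches. It is a zero-dimensional Polish space, with basic clopen sets $N_p:=\{z\in Z\mid z\mbox{ goes through }p\}$.

If $u$ is a child of $s$, then $(s,i)\prec(u,i)$. This follows by induction on $u$, since in the situation of (2) we have $(s,i)\prec(t,j)\preceq(t',j)\prec(u,i)$.

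Let $[s]$ be the nonempty Polish space of infinite branches through $s$ in the forest of nodes. If $b\in[s]$ and $i\in I(s)$, then the ports $(t,i)$, for $t\in b$, are cofinal in a unique branch $z_i(b)\in Z$. The map $z_i$ is continuous, and sends $[s]$ into $N_{(s,i)}$. We say that $(s,i)$ {\bf forces} $P\subseteq Z$ if $z_i(b)\in P$ for comeager many $b\in[s]$. For a root $r$, we set
$$E_r:=\big\{\big(z_i(b)\big)_{i\in I(r)}\mid b\in[r]\big\}.$$

\begin{lem}\label{cat} (a) If $q\to_\rho p$ and $\rho\geq1$, then every $\bP^0_\rho$ set forced by $p$ is forced by $q$.\smallskip

(b) Let $f$ be a $\Dxi$-measurable map from $Z$ into a finite set, and $(r,i)$ be a port. Then there are $s\sqsupseteq r$, $\rho<\xi$ and a value $d$ of $f$ such that every port $q$ with $q\to_\rho(s,i)$ forces $f^{-1}(\{d\})$.\end{lem}

\begin{proof} (a) We use induction on $\rho$. Write $q=(t,j)$, $p=(s,i)$, and assume that $q$ does not force $P\in\bP^0_\rho$.

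If $\rho=1$, then there is $t'\sqsupseteq t$ with $N_{(t',j)}\cap P=\emptyset$. Take a child $u$ of $s$ with $(u,i)\to_0(t',j)$. Then $z_i$ sends $[u]$ into $N_{(t',j)}$, so $p$ does not force $P$.

If $\rho>1$, then the Baire property gives $1\leq\rho'<\rho$, a $\bP^0_{\rho'}$ set $P'$ disjoint from $P$, and $t'\sqsupseteq t$ such that $(t',j)$ forces $P'$. Take a child $u$ of $s$ with $(u,i)\to_{\rho'}(t',j)$. By induction $(u,i)$ forces $P'$, so $p$ does not force $P$.\smallskip

(b) If $\xi=1$, choose $s\sqsupseteq r$ such that $f$ is constant on $N_{(s,i)}$, and $\rho:=0$. If $\xi>1$, then each fiber of $f$ is a countable union of sets in $\bigcup_{1\leq\rho<\xi}\bP^0_\rho$. One of these sets is forced by some $(s,i)$ with $s\sqsupseteq r$, and (a) applies.\end{proof}

\begin{lem}\label{closed} If $r$ is a root and $|I(r)|\geq2$, then $E_r$ is closed.\end{lem}

\begin{proof} Assume that $b_n\in[r]$ and that $\big(z_i(b_n)\big)_n$ converges for each $i$. Suppose that infinitely many $b_n$'s go through $s$, and let $u_n$ be the child of $s$ on $b_n$. By (1), there is $i$ such that, for infinitely many of these $n$, no link starts from $(u_n,i)$. This port then follows $(s,i)$ immediately on $z_i(b_n)$, so it is eventually constant. A diagonal argument gives a subsequence of $(b_n)$ converging in $[r]$. We conclude by the continuity of the $z_i$'s.\end{proof}

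We now build continuous maps on $Z$. Whenever we use effective notions, we assume that $\xi$ is recursive; the general case follows by relativization. We use the usual coding of the $\Delta^1_1$ subsets of $\N$ by integers, and the following results of Louveau [Lo], for $1\leq\rho\leq\xi$.\smallskip

(L1) If a $\Sigma^1_1$ set is separated from another one by a $\bP^0_\rho$ set, then it is separated from it by a set in $\Delta^1_1\cap\bP^0_\rho$.\smallskip

(L2) The set of codes of the sets in $\Delta^1_1\cap\bP^0_\rho$ is $\Pi^1_1$, uniformly in any real parameter.\smallskip

\noindent If $A\subseteq\N$ is $\Sigma^1_1$, let $\cl_\rho(A)$ be the intersection of the sets in $\Delta^1_1\cap\bP^0_\rho$ containing $A$. This set is $\bP^0_\rho$, and it is $\Sigma^1_1$ by (L2). By (L1),
\begin{equation}\tag{$*$}\mbox{a set in $\Sigma^1_1\cap\bS^0_\rho$ which meets $\cl_\rho(A)$ also meets $A$.}\end{equation}

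\begin{defi} A {\bf realization} of an initial segment of the set of nodes gives, for each of its roots $r$, a $\Sigma^1_1$ set $A_r\subseteq\N^{I(r)}$ and a $\Pi^0_1$ set $F_r\subseteq\N^{I(r)}\times\N$ projecting onto $A_r$, and, for each of its nodes $s$, a nonempty $\Sigma^1_1$ set $W_s$, in such a way that\smallskip

(i) $W_r\subseteq F_r$ if $r$ is a root, and $W_u\subseteq W_s$ if $u$ is a child of $s$,\smallskip

(ii) in each factor $\N$, all the points of $W_s$ have the same first $s$ digits,\smallskip

(iii) $U(q)\subseteq H_\rho(p)$ if $q\to_\rho p$.\smallskip

\noindent Here $U(s,i)$ is the $i$-th projection of $W_s$, $H_0(s,i)$ is the basic clopen set of length $s$ containing $U(s,i)$, and $H_\rho(p):=\cl_\rho\big(U(p)\big)$ if $\rho\geq1$.\end{defi}

Note that $U(p)\subseteq H_\rho(p)\subseteq H_0(p)$, and that $H_\rho(p)\in\Sigma^1_1\cap\bD^0_{\rho+1}$.

\begin{lem}\label{real} (a) If $u$ is a child, then any realization of the nodes smaller than $u$ extends to $u$.\smallskip

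(b) If $r$ is a root, then any realization of the nodes smaller than $r$ extends to $r$. We may take for $A_r$ any $\Sigma^1_1$ set having a point $(x_i)_{i\in I(r)}$ such that $x_i\in H_\rho(p)$ whenever $(r,i)\to_\rho p$.\smallskip

(c) A realization of all the nodes gives a continuous map $g:Z\to\N$ which, applied coordinatewise, sends $E_r$ into $A_r$ for each root $r$.\end{lem}

\begin{proof} Condition (ii) can always be obtained by shrinking, so (b) is clear.\smallskip

(a) Let $s$ be the parent of $u$. We may assume that a link starts from a port of $u$. It is unique, and we use the notation of Definition \ref{forest}.(2). The set $H_{\rho'}(t',j)$ is in $\Sigma^1_1\cap\bS^0_\rho$, and contains the nonempty set
$$U(t',j)\subseteq U(t,j)\subseteq\cl_\rho\big(U(s,i)\big).$$
By $(*)$ it meets $U(s,i)$. We choose $W_u$ among the points of $W_s$ whose $i$-th coordinate is in $H_{\rho'}(t',j)$.\smallskip

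(c) Along $z\in Z$, the clopen sets $H_0(p)$ decrease and their lengths tend to infinity. Let $g(z)$ be their common point. Then $g$ is continuous. If $b\in[r]$, then the sets $W_s$, for $s\in b$, converge to a point of the closed set $F_r$. The $i$-th coordinate of this point is $g\big(z_i(b)\big)$.\end{proof}

\section{Proof of the main result}

We start with an example, essentially from [Za], which shows how a finite obstruction turns into a topological one.\bigskip

\noindent{\bf Example.} Given $A,A'\subseteq\N$ and $B\subseteq\N^2$, we look for clopen sets $U\supseteq A$ and $U'\supseteq A'$ with $B\cap(U\times U')=\emptyset$. For finite sets, the only obstruction is a pair in $B\cap(A\times A')$. Now let $A:=\{x\}$, $A':=\{y_m\mid m\in\omega\}$ and $B:=\{(x_{m,n},y_{m,n})\mid m,n\in\omega\}$, where all these points are distinct, $\lim_mx_{m,n}=x$ uniformly in $n$, and $\lim_ny_{m,n}=y_m$. Any $U$ contains all the $x_{m,n}$'s for some $m$, and then any $U'$ contains some $y_{m,n}$. So there is no solution. Here the second point of the finite obstruction is chosen after a neighborhood of the first one is known. The opposite order gives another example. Our basis will have one member for each enumeration of each finite obstruction.\bigskip

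\noindent{\bf Notation.} A {\bf constraint} of a finite structure $\T$, with domain $T$, is a tuple $c=(R,v_1,\dots,v_n)$ with $(v_1,\dots,v_n)\in R^\T$. We write $R_c:=R$, and $v\in c$ if $v$ is one of the $v_l$'s. The {\bf incidence graph} has the elements and the constraints as vertices, with one edge between $c$ and $v_l$ for each $l$. We say that $\T$ is a {\bf tree} if this multigraph is a tree with at least one edge. The entries of each constraint are then distinct.

Two homomorphisms $h_0,h_1:\D^2\to\D$ are {\bf adjacent} if $\big(h_{\varepsilon_l}(a_l,b_l)\big)_l\in R^\D$ for each relation $R$, all $(a_l)_l,(b_l)_l\in R^\D$ and all choices of $\varepsilon_l\in2$. We need two facts about finite structures.

\begin{thm}\label{fin} (a) {\rm [N-T1]} If $\D$ has finite duality, then this is witnessed by a finite family $\cal O$ of trees.\smallskip

(b) {\rm [L-L-T, Section 4]} Let $h_0,\dots,h_n:\D^2\to\D$ be homomorphisms such that consecutive ones are adjacent, $h_0$ only depends on the first variable, and $h_n$ only depends on the second one. Then $\D$ has finite duality.\end{thm}

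In (b), both the assumption and the conclusion are invariant under homomorphic equivalence, so it does not matter whether $\D$ is a core.\bigskip

\noindent{\bf The case of finite duality}\bigskip

Let $\T$ be a tree with an enumeration, which we use to identify $T$ with $\{0,\dots,m-1\}$. We define a linked forest. A {\bf position} of length $k\leq m$ is a sequence $a=\big((s_l,\rho_l)\big)_{l<k}$ with $s_l\sqsupseteq r_{a|l}$ and $\rho_l<\xi$. Once the nodes occurring in $a$ are built, we ask for the following roots:\smallskip

- if $k<m$, a root $r_a$ with $I(r_a)=\{k\}$, from which no link starts,\smallskip

- if $k=m$, for each constraint $c$, a root $r_{a,c}$ with $I(r_{a,c})=\{v\mid v\in c\}$ and links $(r_{a,c},v)\to_{\rho_v}(s_v,v)$.\smallskip

\noindent The analytic structure $\T_\xi$ has domain $Z$. Its relation $R$ is the union of the sets $E_{r_{a,c}}$ with $R_c=R$, the coordinates being listed as in $c$.

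\begin{lem}\label{non} If $\T_\xi$ has a $\Dxi$ $\D$-coloring $f$, then $\T$ has a $\D$-coloring.\end{lem}

\begin{proof} Applying Lemma \ref{cat}.(b) $m$ times, we get a position $a$ of length $m$ and colors $d_v$ such that every port $q\to_{\rho_v}(s_v,v)$ forces $f^{-1}(\{d_v\})$. If $c$ is a constraint, then comeager many $b\in[r_{a,c}]$ satisfy $f\big(z_v(b)\big)=d_v$ for all $v\in c$. So $(d_v)_{v\in c}\in R_c^\D$.\end{proof}

Fix a structure $\X$ on $\N$ with $\Sigma^1_1$ relations, and let $\V$ be the countable algebra $\Delta^1_1\cap\Dxi$. We define when a sequence $\vec V=(V_l)_{l<k}$ of subsets of $\N$ is {\bf large}, by downward induction on $k\leq m$. If $k=m$, this means that $R_c^\X$ meets $\prod_{v\in c}V_v$ for each constraint $c$. If $k<m$, this means that
$$K(\vec V):=\{x\in\N\mid\forall V\in\V\ \ (x\in V\Rightarrow\vec V^\frown V\mbox{ is large})\}$$
is not empty. Largeness is preserved when the sets increase. By (L2) and induction, it is $\Sigma^1_1$ on $\Sigma^1_1$, and $K(\vec V)$ is $\Sigma^1_1$ if the $V_l$'s are. It depends on the enumeration of $T$.

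\begin{lem}\label{hom} If the empty sequence is large, then there is a continuous homomorphism from $\T_\xi$ into $\X$.\end{lem}

\begin{proof} We first extend the defining property of $K(\vec V)$.\bigskip

\noindent{\bf Claim.} {\it Let $\vec V$ be a sequence of $k<m$ sets in $\Sigma^1_1$. Let $H$ be a basic clopen set, or a set in $\Sigma^1_1\cap\bP^0_\rho$ with $1\leq\rho<\xi$. If $H$ meets $K(\vec V)$, then $\vec V^\frown H$ is large.}\bigskip

In the first case, $H\in\V$. In the second one, suppose that $\vec V^\frown H$ is not large. This property of $H$ is $\Pi^1_1$ on $\Sigma^1_1$. By the first reflection theorem (see [H-M-S]), it is shared by a $\Delta^1_1$ set $H'\supseteq H$. By (L1) there is $V\in\V$ with $H\subseteq V\subseteq H'$. Then $V$ meets $K(\vec V)$ and $\vec V^\frown V$ is not large, a contradiction.\hfill$\diamond$\bigskip

We realize the nodes one by one, using Lemma \ref{real}. When the nodes occurring in a position $a$ of length $k$ are realized, we set $\vec H_a:=\big(H_{\rho_l}(s_l,l)\big)_{l<k}$. We choose
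$$A_{r_a}:=K(\vec H_a)\mbox{ if }k<m,\qquad A_{r_{a,c}}:=R_c^\X\mbox{ if }k=m.$$
These choices are allowed as soon as $\vec H_a$ is large. This is true if $k=0$. If $k=l+1$, then $H_{\rho_l}(s_l,l)$ contains the nonempty subset $U(s_l,l)$ of $K(\vec H_{a|l})$, so it follows from the claim. Lemma \ref{real}.(c) gives the homomorphism.\end{proof}

We now recall the dual $\T^*$ of a tree $\T$ (see [N-T2]). Its elements are the maps $\varphi$ sending each $v\in T$ to a constraint containing $v$. A tuple $(\varphi_1,\dots,\varphi_n)$ is in $R^{\T^*}$ if, for each constraint $c=(R,v_1,\dots,v_n)$, there is $l$ with $\varphi_l(v_l)\neq c$.

There is no homomorphism $h:\T\to\T^*$. Otherwise we could move from any element $v$ to the constraint $c:=h(v)(v)$, then to an element $w\in c$ with $h(w)(w)\neq c$, and so on. This would be an infinite walk without backtracking in a finite tree.

The next lemma is the place where acyclicity is essential.

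\begin{lem}\label{glue} If $\X$ has no $\Dxi$ $\T^*$-coloring, then the empty sequence is large for some enumeration of $T$.\end{lem}

\begin{proof} Let $B\subseteq T$ and ${\bf V}=(V_v)_{v\in B}\in\V^B$. A {\bf piece} is a connected component of the incidence graph with $B$ removed. A tuple $(x_v)_{v\in c}\in R_c^\X$ {\bf respects} $\bf V$ if $x_v\in V_v$ for each $v\in c\cap B$. A piece $P$ is {\bf colorable} if there are $\Dxi$-measurable maps $f_v:\N\to\{c\mid v\in c\}$, for $v\in P\cap T$, with the following property: for each constraint $c\in P$ and each $(x_v)_{v\in c}\in R_c^\X$ respecting $\bf V$, there is $v\in c\setminus B$ with $f_v(x_v)\neq c$.

We say that $\bf V$ is {\bf obstructed} if no piece is colorable. Our assumption says that the empty family is obstructed. If $B=T$, then the pieces are the single constraints, so that obstructed means large.\bigskip

\noindent{\bf Claim.} {\it If $\bf V$ is obstructed and $B\neq T$, then there are $v\in T\setminus B$ and $x\in\N$ such that ${\bf V}\cup\{(v,V)\}$ is obstructed for each $V\in\V$ containing $x$.}\bigskip

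Suppose not, and fix a piece $P$ meeting $T$. We will show that $P$ is colorable.

Consider a pair $(v,V)\in(P\cap T)\times\V$ such that ${\bf V}':={\bf V}\cup\{(v,V)\}$ is not obstructed. Choose a colorable piece $P'$ for ${\bf V}'$, with maps $f'_w$. As nothing has changed outside $P$, the piece $P'$ is a component of $P\setminus\{v\}$. View $P$ as a tree with root $v$, and let $c_0$ be the child of $v$ in $P'$. We define partial maps $p_w$ on $\N$, for $w\in P\cap T$:\smallskip

- $p_v$ has domain $V$ and constant value $c_0$,\smallskip

- if $w\in P'$, then $p_w$ is the restriction of $f'_w$ to $\{x\mid f'_w(x)\mbox{ is a child of }w\}$,\smallskip

- the other $p_w$'s are empty.\smallskip

\noindent Their fibers are $\Dxi$, and they have the following property.\smallskip

$(\dagger)$ {\it Let $c\in P$, and let $(x_w)_{w\in c}\in R_c^\X$ respect $\bf V$. If $p_w(x_w)=c$ for some $w\in c\setminus B$, then there is $w'\in c\setminus B$ such that $p_{w'}(x_{w'})$ is defined and different from $c$.}\smallskip

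\noindent Indeed, $c\in P'$ and $w$ is the parent of $c$. If $v\in c$, then $w=v$ and $x_v\in V$. So the tuple respects ${\bf V}'$ in any case. This gives $w'\in c\cap P'$ with $f'_{w'}(x_{w'})\neq c$. Then $w'\neq w$, so $c$ is the parent of $w'$. Thus $f'_{w'}(x_{w'})$ is a child of $w'$, which proves $(\dagger)$.

There are countably many such pairs $(v,V)$. List the corresponding systems as $(p^n_w)_w$, for $n\in\omega$. As the claim is supposed to fail, for each $w\in P\cap T$ and each $x$ there is $n$ such that $p^n_w(x)$ is defined. We set $f_w(x):=p^n_w(x)$ for the least such $n$. The fibers of $f_w$ form a finite partition of $\N$ into $\bS^0_\xi$ sets, so they are $\Dxi$.

Let $c\in P$, and let $(x_w)_{w\in c}\in R^\X_c$ respect $\bf V$. Since $P$ is connected and meets $T$, the set $c\setminus B$ is not empty. Let $n$ be least such that $p^n_w(x_w)$ is defined for some $w\in c\setminus B$. Each value $p^n_w(x_w)$ which is defined is equal to $f_w(x_w)$, and by $(\dagger)$ one of them is not $c$. So $P$ is colorable, a contradiction.\hfill$\diamond$\bigskip

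We now prove the following by downward induction on $k$: if $v_0,\dots,v_{k-1}$ are distinct and $\{(v_l,V_l)\mid l<k\}$ is obstructed, then $\vec V:=(V_l)_{l<k}$ is large for some enumeration of $T$ beginning with $v_0,\dots,v_{k-1}$. This is clear for $k=|T|$. Otherwise, the claim gives $v_k$ and $x$. For each $V\in\V$ containing $x$, the sequence $\vec V^\frown V$ is large for some enumeration beginning with $v_0,\dots,v_k$. One enumeration works for all these $V$: if each of the finitely many enumerations failed for some $V$, they would all fail for the intersection of these sets. For this enumeration, $x\in K(\vec V)$. The case $k=0$ is the lemma.\end{proof}

\begin{proof}[Proof of Theorem \ref{one}.(a)] Let $\cal O$ be given by Theorem \ref{fin}.(a). Let $\cal B$ be the finite set of all the structures $\T_\xi$, for $\T\in\cal O$ and all the enumerations of $T$. By Lemma \ref{non}, no member of $\cal B$ has a $\Dxi$ $\D$-coloring. So the two alternatives in the definition of a basis are exclusive.

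Let $\X$ be analytic. We may view its domain as a closed subset of $\N$, and thus as a retract of $\N$. So we may assume that the domain is $\N$. Relativizing, we assume that $\xi$ is recursive and that the relations are $\Sigma^1_1$.

If the empty sequence is large for some enumerated $\T\in\cal O$, then Lemma \ref{hom} gives the second alternative. Otherwise, Lemma \ref{glue} gives a $\Dxi$ homomorphism from $\X$ into the finite structure $\prod_{\T\in\cal O}\T^*$. No member of $\cal O$ maps into this product, which therefore has a $\D$-coloring. This gives the first alternative.

We have also shown that $\X$ has a $\Dxi$ $\D$-coloring exactly when the empty sequence is large for no enumerated $\T\in\cal O$. By the uniformity in (L2), this is a $\bP^1_1$ condition on a code for $\X$.\end{proof}

\noindent{\bf The case without finite duality}\bigskip

Fix a $\bS^1_2$ set $S\subseteq\N$. There is a co-analytic set $C\subseteq\N\times([0,1]\setminus\mathbb{Q})$ such that
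$$\alpha\in S\Leftrightarrow C_\alpha\neq\emptyset.$$
The class $\bS^0_\xi$ does not have the separation property in $\N$ (see [K, Section 22.C]). So we can also fix pairwise disjoint $\Dxi$ sets $P_k\subseteq\N$ such that no $\Dxi$ set separates $\bigcup_kP_{2k}$ from $\bigcup_kP_{2k+1}$.

In a graph with two distinguished vertices $0$ and $1$, a {\bf cut} is a union of connected components containing $0$ and not $1$.

\begin{lem}\label{cut} There is a closed family $(\Gamma_\alpha)$ of bipartite graphs, on a space $Y$ with two topologically isolated points $0$ and $1$, such that each $\Gamma_\alpha$ has a Borel cut, and $\Gamma_\alpha$ has a $\Dxi$ cut if and only if $\alpha\in S$.\end{lem}

\begin{proof} We give $Q:=\mathbb{Q}\cap[0,1]$ the discrete topology. The set
$$\big\{\big(\alpha,(q_k)_k,q_\infty\big)\in\N\times Q^\omega\times[0,1]\mid q_\infty\notin C_\alpha\ \wedge\ \forall k\ \ |q_k-q_\infty|\leq2^{-k}\big\}$$
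is nonempty and analytic. So it is the range of a continuous map $\beta\mapsto\big(\pi(\beta),(q_k(\beta))_k,q_\infty(\beta)\big)$ on $\N$. The closed set $M_\alpha:=\pi^{-1}(\{\alpha\})$ is not empty, since $0\notin C_\alpha$. Let $\hat P_k\subseteq\N^2$ be a closed set projecting onto $P_k$, and let $Y$ be the topological sum of $Q$, $\N^2$ and $\omega\times\N^3$.

Whenever $\beta\in M_\alpha$ and $(y,y')\in\hat P_k$, the graph $\Gamma_\alpha$ joins $(k,\beta,y,y')$ to $(\beta,y)$ and to $q_k(\beta)$. This defines a closed family of bipartite graphs. As the $P_k$'s are disjoint and Borel, the component of $0$ is a Borel cut.\smallskip

Assume that $w\in C_\alpha$. We define a cut $\Delta$. It contains $q\in Q$ when $q<w$, and $(k,\beta,y,y')$ when $q_k(\beta)<w$. For $\beta\in M_\alpha$, we set
$$(\beta,y)\in\Delta\ \Leftrightarrow\ \left\{\begin{array}{ll}q_k(\beta)<w&\mbox{if }y\in P_k,\\ q_\infty(\beta)<w&\mbox{if }y\notin\bigcup_kP_k.\end{array}\right.$$
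None of the numbers $q_k(\beta)$, $q_\infty(\beta)$ is equal to $w$, and the convergence is uniform. So each point of $M_\alpha$ has a neighborhood in $M_\alpha$ on which the truth values of all these inequalities are constant, and all but finitely many agree with the last one. On this neighborhood, the section $\Delta_\beta$ is a fixed finite union of $P_k$'s, or the complement of one. Thus $\Delta$ is $\Dxi$ in $M_\alpha\times\N$. The other points of $\N^2$ lie on no edge, and we extend $\Delta$ to them using a retraction of $\N$ onto $M_\alpha$. This gives a $\Dxi$ cut.\smallskip

Assume now that $C_\alpha=\emptyset$, and let $\Delta$ be a cut. As $[0,1]$ is connected, some real is in the closure of both $Q\cap\Delta$ and $Q\setminus\Delta$. So there is $\beta\in M_\alpha$ such that $q_k(\beta)\in\Delta$ exactly when $k$ is even. Then $\{y\mid(\beta,y)\in\Delta\}$ separates $\bigcup_kP_{2k}$ from $\bigcup_kP_{2k+1}$, so $\Delta$ is not $\Dxi$.\end{proof}

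\begin{proof}[Proof of Theorem \ref{one}.(b)] Let $D$ be the domain of $\D$. We put a tuple $\big((y_l,a_l,b_l)\big)_l$ of points of $Y\times D^2$ in the relation $R$ if $(a_l)_l,(b_l)_l\in R^\D$ and any two of the $y_l$'s are equal or joined in $\Gamma_\alpha$. We then identify $(0,a,b)$ with $(0,a,b')$, and $(1,a,b)$ with $(1,a',b)$, for all $a,a',b,b'$. Let $\X_\alpha$ be the quotient structure. Only finitely many isolated points are identified, so $(\X_\alpha)$ is a closed family.

If $\Delta$ is a cut of $\Gamma_\alpha$, then we get a $\D$-coloring of $\X_\alpha$ by sending $(y,a,b)$ to $a$ if $y\in\Delta$, and to $b$ otherwise. So $\X_\alpha$ always has a Borel $\D$-coloring, and has a $\Dxi$ one if $\alpha\in S$.

Conversely, let $f$ be a $\Dxi$ $\D$-coloring of $\X_\alpha$. Each $h_y:=f(y,\cdot,\cdot)$ is a homomorphism from $\D^2$ into $\D$, and $y\mapsto h_y$ is $\Dxi$-measurable with finite range. If $y,y'$ are joined in $\Gamma_\alpha$, then $h_y,h_{y'}$ are adjacent. Moreover, $h_0$ only depends on the first variable, and $h_1$ on the second one. Let $\Delta$ be the set of those $y$ such that $h_y$ is connected to $h_0$ by a chain of adjacent homomorphisms. By Theorem \ref{fin}.(b), $1\notin\Delta$. So $\Delta$ is a $\Dxi$ cut, and $\alpha\in S$.

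Having a $\Dxi$ $\D$-coloring is a $\bS^1_2$ property in the codes, as one sees by quantifying over $\bS^0_\xi$ codes for the fibers. It is therefore $\bS^1_2$-complete. Finally, for a fixed analytic structure $\mathbb{B}$, the existence of a continuous homomorphism from $\mathbb{B}$ into $\X_\alpha$ is a $\bS^1_2$ property of $\alpha$. A countable basis would thus make $\N\setminus S$ a $\bS^1_2$ set, for every $\bS^1_2$ set $S$. This is impossible.\end{proof}

\section{Closed graphs}

We now prove Theorem \ref{two}, keeping the sets $S$, $C$ and $P_k$ fixed above. The connectedness of $[0,1]$ is replaced with the Lusternik--Schnirelmann theorem: if $n+1$ open sets cover the sphere $\mathbb{S}^n$, then one of them contains two antipodal points (see [Ma, Theorem 2.1.1]).

We use the following linked forest. It has a root $r$ with $I(r)=\{0\}$, from which no link starts. An {\bf index} is a triple $k=(s,\rho,d)$ with $s\sqsupseteq r$, $\rho<\xi$ and $d\in\omega$. For any two indices $k=(s,\rho,d)$ and $k'=(s',\rho',d')$, there is a root $r_{k,k'}$ with $I(r_{k,k'})=2$ and links
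$$(r_{k,k'},0)\to_\rho(s,0),\qquad(r_{k,k'},1)\to_{\rho'}(s',0).$$
The ports $(r_{k,k'},0)$ and $(r_{k',k},1)$, for arbitrary $k'$, are the {\bf $k$-ports}. We set $E_{k,k'}:=E_{r_{k,k'}}$, and we identify the set of indices with $\omega$.

\begin{lem}\label{gadget} (a) For each $k$, $(E_{k,k'})_{k'}$ is a locally finite family of closed subsets of $Z^2$.\smallskip

(b) There are pairwise disjoint $\Dxi$ sets $Z_k\subseteq Z$ with $E_{k,k'}\subseteq Z_k\times Z_{k'}$.\end{lem}

\begin{proof} (a) These sets are closed by Lemma \ref{closed}. The ports $(r_{k,k'},0)$ are distinct and have the same predecessor, which gives local finiteness.\smallskip

(b) Relativizing, we assume that the sequence $(P_j)$ is $\Delta^1_1$. Its union $P$ is not $\bP^0_\xi$, since otherwise $\bigcup_jP_{2j}$ would be $\Dxi$. So $A_r:=\cl_\xi(P)\setminus P$ is a nonempty $\Sigma^1_1$ set. We realize the forest, starting with this choice.

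Let $k=(s,\rho,d)$, where $s$ is already realized. For each $n$, the set $H_\rho(s,0)\setminus\bigcup_{j<n}P_j$ is in $\Sigma^1_1\cap\bS^0_\xi$ and meets $A_r$, so it meets $P$ by $(*)$. Thus $H_\rho(s,0)$ meets infinitely many $P_j$'s. When $k$ is first needed, we choose an unused integer $j(k)$ such that $H_\rho(s,0)$ meets $P_{j(k)}$. Lemma \ref{real} allows us to take $A_{r_{k,k'}}:=P_{j(k)}\times P_{j(k')}$, and gives $g$. We set $Z_k:=g^{-1}(P_{j(k)})$.\end{proof}

\begin{proof}[Proof of Theorem \ref{two}] We view a point of $\mathbb{S}^n$ as the list of coefficients of a nonzero real polynomial of degree at most $n$. The statement ``$x\in\mathbb{S}^n$ has no root in $C_\alpha$'' is analytic in $(\alpha,x)$: it says that some $n$ reals outside $C_\alpha$ include all the real roots of $x$.

Consider the tuples $\big(\alpha,(x_k)_k,x_\infty\big)$ such that $x_\infty$ and the $x_k$'s lie in a common sphere $\mathbb{S}^n$ with $n\geq1$, have no root in $C_\alpha$, and satisfy $\|x_k-x_\infty\|\leq2^{-k}$. Working in the topological sum of the spheres, they form a nonempty analytic set. This set is the range of a continuous map $\beta\mapsto\big(\pi(\beta),(x_k(\beta))_k,x_\infty(\beta)\big)$ on $\N$. We set $M_\alpha:=\pi^{-1}(\{\alpha\})$.

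The graph $G_\alpha$, on $\N\times\omega\times Z$, is the symmetrization of the relation which holds between $(\beta,m,z)$ and $(\beta',m',z')$ when $\beta,\beta'\in M_\alpha$ and
$$\exists k\leq m'\ \ \exists k'\ \ \big(x_k(\beta)=-x_{k'}(\beta')\ \wedge\ (z,z')\in E_{k,k'}\big).$$
This is a closed family, by Lemma \ref{gadget}.(a) and the bound on $k$. The constant polynomials $\pm1$ show that $G_\alpha$ has an edge. We get a Borel two-coloring by giving $(\beta,m,z)$ the sign of the leading coefficient of $x_k(\beta)$ if $z\in Z_k$, and the sign $+$ if $z\notin\bigcup_kZ_k$. Being closed and irreflexive on a zero-dimensional space, $G_\alpha$ also has a continuous countable coloring.\bigskip

\noindent$\bullet$ Assume that $w\in C_\alpha$. For $\beta\in M_\alpha$, we give $(\beta,m,z)$ the sign of $x_k(\beta)(w)$ if $z\in Z_k$, and that of $x_\infty(\beta)(w)$ if $z\notin\bigcup_kZ_k$. These numbers are not zero, so this is a two-coloring. Locally in $\beta$, all these signs are constant, and all but finitely many agree with the last one. As in Lemma \ref{cut}, the coloring is therefore $\Dxi$, and extends to the whole space.\bigskip

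\noindent$\bullet$ Assume that $C_\alpha=\emptyset$, and that $f$ is a $\Dxi$ coloring of $G_\alpha$ with colors $0,\dots,n$, where $n\geq1$. For $x\in\mathbb{S}^n$, we say that $(x,m,k)$ {\bf has color} $d$ if there is $\beta\in M_\alpha$ such that $x_k(\beta)=x$ and every $k$-port forces $\{z\mid f(\beta,m,z)=d\}$.

If $k\leq m'$, then $(x,m,k)$ and $(-x,m',k')$ have no common color. Indeed, comeager many $b\in[r_{k,k'}]$ would otherwise give a monochromatic edge. We set
$$B_{d,m}:=\{x\in\mathbb{S}^n\mid\exists k\ \ (x,m,k)\mbox{ has color }d\}.$$

\noindent{\bf Claim.} {\it For each $m$, the interiors of $B_{0,m},\dots,B_{n,m}$ cover $\mathbb{S}^n$.}\bigskip

Suppose that $x$ is in none of them. For each index $k=(s,\rho,d)$, choose $x_k\in\mathbb{S}^n$ with $\|x_k-x\|\leq2^{-k}$, and with $x_k\notin B_{d,m}$ if $d\leq n$. As $C_\alpha=\emptyset$, there is $\beta\in M_\alpha$ with $x_k(\beta)=x_k$ for all $k$. Lemma \ref{cat}.(b), applied to $f(\beta,m,\cdot)$ and $(r,0)$, gives $s$, $\rho$ and $d\leq n$. For $k:=(s,\rho,d)$, the triple $(x_k,m,k)$ has color $d$, contrary to the choice of $x_k$.\hfill$\diamond$\bigskip

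Let $L_d$ be the set of points lying in the interior of $B_{d,m}$ for infinitely many $m$. By the claim, $L_0,\dots,L_n$ cover $\mathbb{S}^n$. If $x\in B_{d,m}$, with witness $k$, then $-x\notin B_{d,m'}$ for all $m'\geq k$, so $-x\notin L_d$. Consequently, each point of $L_d$ has a neighborhood disjoint from $-L_d$. If $L_d$ is not empty, it is therefore contained in the open set
$$\{x\in\mathbb{S}^n\mid\mbox{dist}(x,L_d)<\mbox{dist}(-x,L_d)\},$$
which contains no two antipodal points. This contradicts the Lusternik--Schnirelmann theorem.\end{proof}

\section{References}

\noindent [A]\ \ A. Atserias, On digraph coloring problems and treewidth duality, {\it European J. Combin.} 29 (2008), 796-820

\noindent [C-M-S-V]\ \ R. Carroy, B. D. Miller, D. Schrittesser and Z. Vidny\'anszky, Minimal definable graphs of definable chromatic number at least three, {\it Forum Math. Sigma} 9 (2021), e7

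\noindent [D-SR]\ \ G. Debs and J. Saint Raymond, The descriptive complexity of connectedness in Polish spaces, {\it Fund. Math.} 249 (2020)

\noindent [G-V]\ \ J. Greb\'\i k and Z. Vidny\'anszky, Complexity of linear equations and infinite gadgets, arXiv:2501.06114

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and graph colourings, arXiv:2604.05554

\noindent [H-M-S]\ \ L. Harrington, D. Marker and S. Shelah, Borel orderings, {\it Trans. Amer. Math. Soc.} 310 (1988), 293-302

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory}, Springer, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L-L-T]\ \ B. Larose, C. Loten and C. Tardif, A characterisation of first-order constraint satisfaction problems, {\it Log. Methods Comput. Sci.} 3, 4 (2007)

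\noindent [L1]\ \ D. Lecomte, How can we recognize potentially $\bP^0_\xi$ subsets of the plane?, {\it J. Math. Log.} 9 (2009), 39-62

\noindent [L2]\ \ D. Lecomte, Continuous 2-colorings and topological dynamics, arXiv:2307.00851

\noindent [L-Z1]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels, {\it Trans. Amer. Math. Soc.} 366 (2014), 2345-2373

\noindent [L-Z2]\ \ D. Lecomte and M. Zelen\'y, Descriptive complexity of countable unions of Borel rectangles, {\it Topology Appl.} 166 (2014), 66-84

\noindent [L-Z3]\ \ D. Lecomte and M. Zelen\'y, Borel chromatic number of closed graphs, arXiv:1406.7544

\noindent [Lo]\ \ A. Louveau, A separation theorem for $\Sigma^1_1$ sets, {\it Trans. Amer. Math. Soc.} 260 (1980), 363-378

\noindent [Lo-SR]\ \ A. Louveau and J. Saint Raymond, Borel classes and closed games: Wadge-type and Hurewicz-type results, {\it Trans. Amer. Math. Soc.} 304 (1987), 431-467

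\noindent [Ma]\ \ J. Matou\v sek, {\it Using the Borsuk--Ulam theorem}, Springer, 2003

\noindent [M]\ \ T. M\'atrai, On the closure of Baire classes under transfinite convergences, {\it Fund. Math.} 183 (2004), 157-168

\noindent [N-T1]\ \ J. Ne\v set\v ril and C. Tardif, Duality theorems for finite structures (characterising gaps and good characterisations), {\it J. Combin. Theory Ser. B} 80 (2000), 80-97

\noindent [N-T2]\ \ J. Ne\v set\v ril and C. Tardif, Short answers to exponentially long questions: extremal aspects of homomorphism duality, {\it SIAM J. Discrete Math.} 19 (2005), 914-920

\noindent [R-L-Z]\ \ N. de Rancourt, D. Lecomte and M. Zelen\'y, Continuous colorings on compact spaces, arXiv:2509.18680

\noindent [T]\ \ R. Thornton, An algebraic approach to Borel CSPs, arXiv:2203.16712

\noindent [T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, {\it Invent. Math.} 226 (2021), 225-249

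\noindent [Za]\ \ R. Zamora, Separation of analytic sets by rectangles of low complexity, manuscript (see arXiv)

\end{document}
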